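\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\epsi}{\varepsilon}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Hm}{H_{\mathrm{mol}}}
\newcommand{\He}{H_{\mathrm{el}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\HBO}{H^{\mathrm{BO}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Fermi's golden rule for molecules with moving nuclei:\\ a short proof}
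\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
Teufel and Wachsmuth computed the probability that a molecule with dynamical nuclei, described by the Pauli-Fierz Hamiltonian, passes to a lower electronic level by emitting a photon. We give a short proof of their formula. The first term of the Dyson series is evaluated by one integration by parts and Plancherel's theorem in time, and no dressed states are needed. The argument also covers a wider range of nuclear masses.
\end{abstract}

\tableofcontents

\section{Introduction}

An excited molecule radiates slowly, because the fine structure constant $\alpha$ is small. Its nuclei are slow as well, because the mass ratio $\epsi^2=m_{\rm el}/m_{\rm nuc}$ is small. For real molecules the nuclear motion is by far the faster of the two processes. The frequency and the dipole moment of an electronic transition therefore change substantially before a photon is likely to appear, and the decay has no single rate.

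For static nuclei, radiative decay is described by the theory of resonances, e.g.\ \cite{BFS,HHH}. For moving nuclei without radiation there is the time-dependent Born-Oppenheimer theory, e.g.\ \cite{SpTe,MaSo,PST}. Teufel and Wachsmuth \cite{TW} combined the two settings. They proved that the decay probability is, to leading order, the golden rule rate integrated along the Born-Oppenheimer evolution of the nuclei. We know of no other proof of this theorem, and the purpose of this paper is to give a simpler one. References to \cite{TW} are to its arXiv version.

We use the model and the units of \cite{TW}. There are $l$ nuclei at $x=(x_1,\dots,x_l)$ and $r$ spinless electrons at $y=(y_1,\dots,y_r)$, with momenta $p_\ell=-\I\nabla_{y_\ell}$. The electronic Hamiltonian
\[
\He(x)=\sum_{\ell=1}^r\big(p_\ell^2+v_x(y_\ell)\big)+\sum_{\ell<n}\frac1{|y_\ell-y_n|}+V_{\rm nn}(x)
\]
acts in $\Hi_{\rm el}=L^2_{\rm as}(\R^{3r})$ with domain $D_{\rm el}=W^{2,2}\cap\Hi_{\rm el}$. The nuclear charges $Z_m$ are smeared by a probability density $\rho\in C_0^\infty(\R^3)$. Thus $v_x=-\sum_mZ_m(\rho*|\cdot|^{-1})(\,\cdot-x_m)$ and the nuclear repulsion $V_{\rm nn}$ are bounded together with all derivatives. We put
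\[
\Hm=-\epsi^2\Delta_x+\He(x)\quad\text{on}\quad\Hi_{\rm mol}=L^2(\R^{3l};\Hi_{\rm el}).
\]
Let $\mathcal F$ be the photon Fock space, with vacuum $\Omega$, vacuum projection $Q_0$, field energy $\Hf=\D\Gamma(|k|)$ and vector potential
\[
A(z)=(2\pi)^{-3/2}\sum_{\lambda=1,2}\int_{|k|\le\Lambda_0}\frac{\D k}{\sqrt{2|k|}}\,e_\lambda(k)\big(\E^{\I k\cdot z}a(k,\lambda)+\E^{-\I k\cdot z}a^*(k,\lambda)\big).
\]
With $g=\alpha^{3/2}$ and $H_0=\Hm+\Hf$, the Pauli-Fierz Hamiltonian on $\Hi=\Hi_{\rm mol}\otimes\mathcal F$ is
\begin{align*}
H&=H_0+gW_1+g\epsi W_2,\qquad W_1=-4\sqrt\pi\sum_\ell A(\alpha y_\ell)\cdot p_\ell,\\
W_2&=4\sqrt\pi\sum_mZ_mA(\alpha x_m)\cdot\I\epsi\nabla_{x_m}
+\frac{4\pi g}{\epsi}\sum_\ell{:}A(\alpha y_\ell)^2{:}
+4\pi g\epsi\sum_mZ_m^2\,{:}A(\alpha x_m)^2{:}\,.
\end{align*}
By the standard estimates for creation and annihilation operators \cite{BFS}, $A(z)(\Hf+1)^{-1/2}$ and ${:}A(z)^2{:}\,(\Hf+1)^{-1}$ are bounded uniformly in $z$. The potentials are infinitesimally bounded by $-\Delta_y$. Hence $W_1$ and $W_2$ are $H_0$-bounded, uniformly for $g\le\epsi\le1$. By the Kato-Rellich theorem, $H$ is then self-adjoint on $D(H_0)$ for small $\epsi$, with a uniform lower bound and a graph norm uniformly equivalent to that of $H_0$.

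\subsection[Fixed nuclei in the radiation field]{Fixed nuclei in the radiation field ($\epsi=0$, $\alpha>0$)}

Let $E_i(x)<E_j(x)$ be simple eigenvalues of $\He(x)$ with normalized eigenvectors $\varphi_i(x)$ and $\varphi_j(x)$. The golden rule assigns to the transition $j\to i$ the rate $\frac43\alpha^3|D_{ij}|^2\Delta_E^3$, where
\[
\Delta_E(x)=E_j(x)-E_i(x),\qquad D_{ij}(x)=\sum_\ell\langle\varphi_i(x),y_\ell\,\varphi_j(x)\rangle .
\]
Lifetimes of order $\alpha^{-3}$ are established in \cite{BFS,HHH}. Transition probabilities between individual levels of a simplified model are studied in \cite{AmNo}.

\subsection[Moving nuclei without the field]{Moving nuclei without the field ($\epsi>0$, $\alpha=0$)}

\noindent{\bf Isolated bands.} {\em A bounded continuous function $E_j$ on $\R^{3l}$ is an isolated band if each $E_j(x)$ is a simple eigenvalue of $\He(x)$ whose distance from the rest of the spectrum is at least some $\gamma>0$ independent of $x$.}\medskip

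Let $P_j(x)$ be the eigenprojection, $P_j^\perp=1-P_j$, and
\[
\HBO_j=P_j\Hm P_j+P_j^\perp\Hm P_j^\perp .
\]
On the nuclear time scale $\epsi^{-1}$, this operator reproduces the dynamics of $\Hm$ with an error of order $\epsi$ \cite{SpTe}. That error can exceed the amplitude for radiation. One therefore measures transitions between superadiabatic projections $P_j^\epsi=P_j+\Or(\epsi)$, which are conserved more accurately \cite{Ne,MaSo,PST}. We define them in Section~\ref{sec:super} and prove everything we use about them.

\subsection[Moving nuclei in the radiation field]{Moving nuclei in the radiation field ($\epsi,\alpha>0$)}

Following \cite{TW}, we link the two parameters by $\alpha=\epsi^\beta$. The result, stated precisely in Theorem~\ref{thm:rate}, reads as follows.\medskip

\noindent{\bf Decay probability.} {\em Let $\frac23<\beta<\frac53$. For $\psi\in\Ran P_j^\epsi$ of bounded energy,
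\[
\big\|P_i^\epsi\E^{-\I\frac t\epsi H}\psi\otimes\Omega\big\|^2=\frac{\alpha^3}{\epsi}\left(\int_0^t\tfrac43\big\||D_{ij}|\Delta_E^{3/2}\E^{-\I\frac s\epsi\HBO_j}P_j\psi\big\|^2\D s+o(1)\right).
\]}

For $\frac56<\beta\le\frac43$ this is the main result of \cite{TW}, Theorem~2 there. That range allows nuclei of up to about $72$ proton masses. Masses from $1$ to $250$ proton masses correspond to $\beta$ between about $0.75$ and $1.31$, and all of these are now included.

Here is the idea. Put $T=t/\epsi$ and, for the moment, replace $A(\alpha y_\ell)$ by $A(0)$. In first order perturbation theory the decay probability is
\[
\frac{8g^2}{3\pi}\int_0^{\Lambda_0}\omega\,\Big\|\int_0^T\E^{\I s\omega}\,\E^{\I s\Hm}\,b\,\E^{-\I s\Hm}\psi\,\D s\Big\|^2\D\omega,\qquad b=\sum_\ell P_ip_\ell P_j .
\]
The inner integral is a Fourier transform in time. Since $[\Hm,b]=-\Delta_Eb+\Or(\epsi)$, an integration by parts in $s$ trades the weight $\omega\one_{[0,\Lambda_0]}(\omega)$ for a factor $\Delta_E$ next to $b$. Plancherel's theorem then gives $\frac{16}3g^2\int_0^T\|\Delta_E^{1/2}b\,\E^{-\I s\Hm}\psi\|^2\D s$. This is the claimed formula, because $|b|=\frac12\Delta_E|D_{ij}|$. Plancherel's theorem also shows that the entire first order wave function is $\Or(g\sqrt T)$. The remainder of the Dyson series is smaller by a factor $gT$, and is thus negligible.

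The first Dyson term is written down in the introduction of \cite{TW}, but is set aside there as too hard to evaluate. The proof in \cite{TW} instead constructs projections dressed by virtual photons from a regularized resolvent. It then treats the resulting transition operator with a second cutoff in time, a splitting formula and residue calculus. None of these steps occurs below. The superadiabatic projections, too, are needed only to first order.

One point takes more care here than in \cite{TW}. There $\E^{-\I\alpha k\cdot y_\ell}$ is replaced by $1$, but the error is not uniform in $x$, since the molecule may be far from the origin or dissociated. Lemmas~\ref{lem:dipole} and~\ref{lem:modulus} supply the uniformity that the theorem asserts.

Several ingredients are borrowed. The Plancherel bound is the basic mechanism of Kato smoothness \cite{Ka2}. Replacing the photon frequency by $\Delta_E(x)$ is familiar in spectroscopy as the semiclassical Franck-Condon principle \cite{La}, and as a sum rule for decay rates \cite{Te}. Proposition~\ref{prop:BO} is the usual adiabatic expansion \cite{Ka1,Ne}, which is also used in \cite{TW}. Instantaneous golden rule rates for externally driven systems with finitely many levels were derived by master equation methods in \cite{DaSp,JoMe}; those models have no quantized nuclear motion.

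\section{The main results}

This section contains the statements and the proofs of the two theorems. The propositions are proved in Section~\ref{sec:props} and the lemmas in Section~\ref{sec:lemmas}.

Fix $\frac23<\beta<\frac53$, so that
\begin{equation}\label{scales}
\epsi^{5/2}\ll g\ll\epsi\qquad\text{and}\qquad\alpha\ll\epsi^{1/2}.
\end{equation}
Fix also $E,t_0<\infty$ and isolated bands $E_i<E_j$ with $\sup\Delta_E<\Lambda_0$. The last condition, which is also assumed in \cite{TW}, says that the cutoff does not forbid the transition. By the gap condition, $\Delta_E$ takes values in a compact subset of $(0,\Lambda_0)$.

We write $T=t/\epsi$ with $0\le t\le t_0$, $U(s)=\E^{-\I s\Hm}$ and $\one_E=\one_{(-\infty,E]}$. The index $a$ stands for $i$ or $j$. All estimates are uniform in small $\epsi$, in $t$, in $|s|\le t_0/\epsi$, in $x$, in the photon variables and in the initial state. We often use Duhamel's estimate: if $B$ is self-adjoint and $u(s)\in D(B)$ is continuously differentiable, then
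\begin{equation}\label{duhamel}
\|u(s)-\E^{-\I sB}u(0)\|\le|s|\,\sup_{s'}\|\I\dot u(s')-Bu(s')\|,
\end{equation}
where $s'$ runs between $0$ and $s$.

\subsection{Born-Oppenheimer approximation}

Let $\Sm=\bigcap_nW^{n,2}(\R^{3l};\Hi_{\rm el})$ and $\Dm=\bigcap_nW^{n,2}(\R^{3l};D_{\rm el})$. We call a family of vectors $u\in\Sm$ \emph{regular} if $\|u\|_n:=\sum_{|\nu|\le n}\|(\epsi\partial_x)^\nu u\|=\Or(1)$ for every $n$. Let $\Al$ be the algebra of families of differential operators $\sum_{|\nu|\le N}A_\nu(x)(\epsi\partial_x)^\nu$ whose coefficients are bounded in $C_{\rm b}^\infty(\R^{3l};\Li(\Hi_{\rm el}))$. By the Leibniz rule, $\Al$ maps regular vectors to regular vectors, and
\begin{equation}\label{scalar}
[\epsi^2\Delta_x,\Al]\subset\epsi\Al,\qquad[f,\Al]\subset\epsi\Al\quad\text{for scalar }f\in C_{\rm b}^\infty(\R^{3l}).
\end{equation}
Identities involving $\Hm$ are understood on $\Dm$. Let $R_a=(\He-E_a)^{-1}P_a^\perp$ be the reduced resolvent.

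\begin{lemma}\label{lem:regular}\leavevmode
\begin{enumerate}
\item $E_a\in C_{\rm b}^\infty(\R^{3l})$ and $P_a,R_a\in C_{\rm b}^\infty(\R^{3l};\Li(\Hi_{\rm el},D_{\rm el}))$.
\item For fixed $E'$, vectors of bounded norm in $\Ran\one_{E'}(\Hm)$ are regular and lie in $\Dm$.
\item $U(s)$ preserves $\Dm$ and maps regular vectors to regular vectors.
\item If $X\in\Al$ preserves $\Dm$ and $[\Hm,X]\in\kappa\Al$, then $[U(s),X]u=\Or(\kappa/\epsi)$ for regular $u$.
\end{enumerate}
\end{lemma}

The first order correction to $P_a$ is given by
\[
\tilde P_a=P_a+\epsi S_a,\qquad \epsi S_a=-R_a\Hm P_a-P_a\Hm R_a .
\]

\begin{proposition}\label{prop:BO}
$S_a$ is a first order differential operator in $\Al$. There is $\hat P_a\in\tilde P_a+\epsi^2\Al$, preserving $\Dm$, such that
\begin{gather}
[\Hm,P_a]\in\epsi\Al,\qquad[\Hm,\tilde P_a]\in\epsi^2\Al,\qquad[\Hm,\hat P_a]\in\epsi^3\Al,\label{comm}\\
\tilde P_a\tilde P_j-\delta_{aj}\tilde P_j\in\epsi^2\Al.\label{orth}
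\end{gather}
Moreover, $\HBO_a$ is self-adjoint on $D(\Hm)$, and for regular $u$
\begin{equation}\label{BO}
P_aU(s)u=U(s)P_au+\Or(\epsi)=\E^{-\I s\HBO_a}P_au+\Or(\epsi).
\end{equation}
\end{proposition}

\subsection{Superadiabatic projections}\label{sec:super}

Let $\Pi_a$ be any bounded self-adjoint operator on $\Hi_{\rm mol}$ with
\begin{equation}\label{Pi}
\|\Pi_a-P_a\|=\Or(\epsi),\qquad\|(\Pi_a-\tilde P_a)\one_{E+1}(\Hm)\|=\Or(\epsi^2),
\end{equation}
and define
\[
P_a^\epsi=\one_{(\frac12,\infty)}(\Pi_a).
\]
For an example, let $\chi=\chi(\Hm)$ with a fixed real $\chi\in C_0^\infty(\R)$ that equals $1$ on the spectrum of $\Hm$ up to $E+1$. By Lemma~\ref{lem:regular}(ii), $\Pi_a=P_a+X\chi+\chi X(1-\chi)$ satisfies \eqref{Pi} for $X=\epsi S_a$, and more generally for every symmetric $X\in\epsi S_a+\epsi^2\Al$. The projections of \cite[Section~3.2]{TW} are defined by these formulas with one particular $X$ of this form. Our results therefore apply to them.

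As in \cite{TW}, the initial states are
\begin{equation}\label{initial}
\Psi=\psi\otimes\Omega=(P_j^\epsi\otimes Q_0)\one_E(H)\,\Xi,\qquad\Xi\in\Hi,\quad\|\Xi\|\le1 .
\end{equation}

\begin{proposition}\label{prop:super}
We have $\|P_a^\epsi-P_a\|=\Or(\epsi)$. If $\eta\in\Ran\one_{E+\frac12}(\Hm)$ and $\|\eta\|\le1$, then
\begin{equation}\label{super}
P_j^\epsi\eta=\hat P_j\eta+\Or(\epsi^2),\qquad P_i^\epsi\hat P_j\eta=\Or(\epsi^2).
\end{equation}
For every state \eqref{initial} there is such an $\eta$ with $\psi=\hat P_j\eta+\Or(\epsi^2+g)$.
\end{proposition}

We fix this $\eta$ and put $\eta_s=U(s)\eta$. Since $P_j\psi=P_j\eta+\Or(\epsi)$, \eqref{BO} gives
\begin{equation}\label{etapsi}
P_j\eta_s=\E^{-\I s\HBO_j}P_j\psi+\Or(\epsi).
\end{equation}

\subsection{Spontaneous emission: the wave function}

Define $Gu=W_1(P_ju\otimes\Omega)$. This is a one-photon state, and with $\omega=|k|$
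\begin{equation}\label{G}
(Gu)(k,\lambda)=-\frac{\one_{[0,\Lambda_0]}(\omega)}{\pi\sqrt\omega}\,e_\lambda(k)\cdot J(\alpha k)P_ju,\qquad J(q)=\sum_\ell\E^{-\I q\cdot y_\ell}p_\ell .
\end{equation}
By Lemma~\ref{lem:regular}(i), $J(q)P_j$ is bounded and belongs to $\Al$, uniformly in $q$. In particular $G:\Hi_{\rm mol}\to\Hi$ is bounded. We make the dipole approximation around each nucleus separately.

\begin{lemma}\label{lem:dipole}
There are $B_1,\dots,B_l\in C_{\rm b}^\infty(\R^{3l};\Li(\Hi_{\rm el}))^3$ with $B_m=B_mP_j$ and
\[
J(q)P_j(x)=\sum_m\E^{-\I q\cdot x_m}B_m(x)+\Or(|q|)
\]
in norm. Furthermore, $D_{ij}$ is well defined and $\langle\varphi_i,J(0)\varphi_j\rangle=-\frac\I2\Delta_ED_{ij}$. In particular $|D_{ij}|$ is bounded.
\end{lemma}

For a bounded operator $X$, or a column of such operators, let
\[
I[X](\omega)=\int_0^T\E^{\I s\omega}\,U(-s)X\eta_s\,\D s,\qquad\omega\in\R .
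\]
We allow $X$ to depend on $\omega$. If $X$ and $Y$ do not, Plancherel's theorem for functions with values in a Hilbert space says that
\begin{equation}\label{plancherel}
\int_\R\big\langle I[X],I[Y]\big\rangle\,\D\omega=2\pi\int_0^T\langle X\eta_s,Y\eta_s\rangle\,\D s .
\end{equation}
For $z\in\R^{3l}$ let $M(\omega,z)$ be the nonnegative $3l\times3l$ matrix with blocks
\[
M_{mm'}(\omega,z)=\frac{\omega}{\pi^2}\int_{S^2}\E^{\I\omega\theta\cdot(z_m-z_{m'})}\,(1-\theta\theta^{\rm T})\,\D\theta,\qquad\omega\ge0.
\]
We use the same formula for $\omega<0$.

\begin{corollary}\label{cor:norm}
Let $Q=1$ or $Q=P_i$, and let $b$ be the column $(QB_m)_{m=1}^l$. Then
\[
\Big\|\int_0^T\E^{\I sH_0}QG\eta_s\,\D s\Big\|=\Big(\int_0^{\Lambda_0}\big\langle I[b],M(\omega,\alpha x)I[b]\big\rangle\,\D\omega\Big)^{1/2}+\Or(\alpha/\epsi)=\Or(\epsi^{-1/2}).
\]
This holds for every $\eta$ of bounded norm in $\Ran\one_{E+\frac12}(\Hm)$.
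\end{corollary}

\begin{proof}
For $|k|\le\Lambda_0$ we have $[\Hm,\E^{-\I\alpha k\cdot x_m}]\in\epsi\alpha\Al$. By Lemma~\ref{lem:regular}(iv), the phase $\E^{-\I\alpha k\cdot x_m}$ commutes with $U(-s)$ up to $\Or(\alpha)$ on regular vectors. With Lemma~\ref{lem:dipole} this yields
\[
\int_0^T\E^{\I s\omega}U(-s)\,QJ(\alpha k)P_j\eta_s\,\D s=\sum_m\E^{-\I\alpha k\cdot x_m}I[QB_m](\omega)+\Or(\alpha/\epsi).
\]
Insert this into \eqref{G}, take the norm in polar coordinates $k=\omega\theta$, and use $\sum_\lambda e_\lambda e_\lambda^{\rm T}=1-\theta\theta^{\rm T}$. This proves the first equality. The second follows from \eqref{plancherel} and \eqref{scales}, because $M$ is bounded for $0\le\omega\le\Lambda_0$.
\end{proof}

\begin{theorem}[\bf First order perturbation theory]\label{thm:wave}
For the states \eqref{initial},
\begin{equation}\label{wave}
P_i^\epsi\E^{-\I TH}\Psi=-\I g\int_0^T\E^{-\I(T-s)H_0}P_iG\eta_s\,\D s+\Or\big(\epsi^2+g+g^2\epsi^{-3/2}\big),
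\end{equation}
and the error is $o(g\epsi^{-1/2})$. The same holds with $\HBO_i+\Hf$ in place of $H_0$ and $\E^{-\I s\HBO_j}P_j\psi$ in place of $\eta_s$.
\end{theorem}

\begin{proof}
Let
\[
\Phi_\eta(s)=-\I\int_0^s\E^{-\I(s-s')H_0}G\eta_{s'}\,\D s'=-\I\int_0^s\E^{-\I s'H_0}G\eta_{s-s'}\,\D s' .
\]
The second expression is continuously differentiable in $s$. Comparing with the first shows that $\Phi_\eta(s)\in D(H_0)$ and
\[
\I\dot\Phi_\eta=H_0\Phi_\eta+G\eta_s=\E^{-\I sH_0}G\eta+\Phi_{\Hm\eta}.
\]
Corollary~\ref{cor:norm} with $Q=1$ applies to both $\eta$ and $\Hm\eta$. Hence $\Phi_\eta(s)=\Or(\epsi^{-1/2})$ in the graph norm of $H_0$, for $0\le s\le T$.

Now consider $u(s)=\hat P_j\eta_s\otimes\Omega+g\Phi_\eta(s)$. It satisfies
\begin{align*}
Hu-\I\dot u={}&[\Hm,\hat P_j]\eta_s\otimes\Omega+gW_1\big((\hat P_j-P_j)\eta_s\otimes\Omega\big)\\
&+g\epsi W_2\big(\hat P_j\eta_s\otimes\Omega\big)+g^2(W_1+\epsi W_2)\Phi_\eta .
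\end{align*}
The vectors $\eta_s$ and $\Hm\eta_s$ are regular. So \eqref{comm} shows that $(\hat P_j-P_j)\eta_s=\Or(\epsi)$ and $\hat P_j\eta_s=\Or(1)$ in the graph norm of $\Hm$. The right hand side is therefore $\Or(\epsi^3+g\epsi+g^2\epsi^{-1/2})$. Since $u(0)=\Psi+\Or(\epsi^2+g)$, \eqref{duhamel} gives
\[
\E^{-\I TH}\Psi=\hat P_j\eta_T\otimes\Omega+g\Phi_\eta(T)+\Or\big(\epsi^2+g+g^2\epsi^{-3/2}\big).
\]
Apply $P_i^\epsi$. The first term becomes $\Or(\epsi^2)$ by \eqref{super}. In the second we may replace $P_i^\epsi$ by $P_i$. For each $(k,\lambda)$ the vector $e_\lambda\cdot J(\alpha k)P_j\eta_s$ is regular, so \eqref{BO} lets us move $P_i$ through $\E^{-\I(T-s)H_0}$. Each of these two steps costs $\Or(gT\epsi)=\Or(g)$, and \eqref{wave} follows. By \eqref{BO} and \eqref{etapsi}, passing to the Born-Oppenheimer evolutions also costs $\Or(g)$. The error is $o(g\epsi^{-1/2})$ by \eqref{scales}.
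\end{proof}

\subsection{Spontaneous emission: the decay probability}

It remains to evaluate the frequency integral in Corollary~\ref{cor:norm}. The next proposition is the golden rule: it sets $\omega$ equal to $\Delta_E(x)$.

\begin{proposition}\label{prop:golden}
For $b=(P_iB_m)_{m=1}^l$,
\[
\int_0^{\Lambda_0}\big\langle I[b],M(\omega,\alpha x)I[b]\big\rangle\,\D\omega=2\pi\int_0^T\big\langle b\eta_s,M(\Delta_E(x),\alpha x)\,b\eta_s\big\rangle\,\D s+o(\epsi^{-1}).
\]
\end{proposition}

The following lemma removes the remaining phases. For $x$ in a bounded set it is immediate from Lemma~\ref{lem:dipole}; its content is the uniformity.

\begin{lemma}\label{lem:modulus}
Uniformly in $x\in\R^{3l}$, in unit vectors $e\in\R^3$ and in $|q|\le1$,
\[
|\langle\varphi_i,e\cdot J(q)\varphi_j\rangle|^2=|\langle\varphi_i,e\cdot J(0)\varphi_j\rangle|^2+\Or(|q|).
\]
\end{lemma}

\begin{theorem}[\bf Decay probability]\label{thm:rate}
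Let $\alpha=\epsi^\beta$ with $\frac23<\beta<\frac53$, let $E<\infty$, and let $E_i<E_j$ be isolated bands with $\sup\Delta_E<\Lambda_0$. Then
\[
\lim_{\epsi\to0}\left(\epsi^{1-3\beta}\big\|P_i^\epsi\E^{-\I\frac t\epsi H}\Psi\big\|^2-\int_0^t\tfrac43\big\||D_{ij}|\Delta_E^{3/2}\E^{-\I\frac s\epsi\HBO_j}P_j\psi\big\|^2\,\D s\right)=0,
\]
uniformly for $t$ in bounded subsets of $[0,\infty)$ and uniformly in the states \eqref{initial}.
\end{theorem}

\begin{proof}
Note that $\epsi^{1-3\beta}=\epsi/g^2$. Theorem~\ref{thm:wave}, Corollary~\ref{cor:norm} with $Q=P_i$, and Proposition~\ref{prop:golden} give
\[
\epsi^{1-3\beta}\|P_i^\epsi\E^{-\I TH}\Psi\|^2=\epsi\int_0^T\big\langle\eta_s,2\pi\,b^*M(\Delta_E,\alpha x)\,b\,\eta_s\big\rangle\,\D s+o(1).
\]
By the definition of $M$ and Lemmas~\ref{lem:dipole} and~\ref{lem:modulus},
\begin{align*}
2\pi\,b^*M(\Delta_E,\alpha x)\,b
&=\frac{2\Delta_E}{\pi}\sum_\lambda\int_{S^2}|\langle\varphi_i,e_\lambda(\theta)\cdot J(\alpha\Delta_E\theta)\varphi_j\rangle|^2\,\D\theta\;P_j+\Or(\alpha)\\
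&=\frac{2\Delta_E}{\pi}\cdot\frac{8\pi}3\cdot\frac{\Delta_E^2|D_{ij}|^2}4\,P_j+\Or(\alpha)
=\tfrac43\Delta_E^3|D_{ij}|^2P_j+\Or(\alpha).
\end{align*}
Now insert \eqref{etapsi} and rescale $s$.
\end{proof}

We close with a comparison that is not used elsewhere. Apart from a constant phase, the wave function in \cite[Theorem~1]{TW} differs from the second form of our Theorem~\ref{thm:wave} in two ways.

First, it has $J(0)$ in place of $J(\alpha k)$. This replacement cannot be uniform in $\Psi$, because a translation of the molecule by $z\in\R^3$ multiplies the photon wave function by $\E^{-\I\alpha k\cdot z}$. It is valid if, say, $\||x|\psi\|=\Or(1)$. In that case $(\E^{-\I\alpha k\cdot x_m}-1)P_j\eta_s=\Or(\alpha+\epsi)$ by \eqref{BO} and Lemma~\ref{lem:regular}(iv).

Second, it contains the factor
\[
L_\delta=\frac{\I\delta}{\omega-\Delta_E+\I\delta}=\int_0^\infty\delta\E^{-\delta\tau}\,\E^{\I\tau(\omega-\Delta_E)}\,\D\tau,\qquad\epsi^{1/2}\ll\delta\le1 .
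\]
This factor has no effect at leading order. For $b=P_iJ(0)P_j$, the function $I[\E^{\I\tau(\omega-\Delta_E)}b]$ is the Fourier transform of $s\mapsto U(\tau-s)\E^{-\I\tau\Delta_E}b\,\eta_{s-\tau}$, restricted to $[\tau,T+\tau]$. For $\tau\le1/\epsi$, the $\tau$-derivative of this vector has norm $\|[\epsi^2\Delta_x,\E^{-\I\tau\Delta_E}b]\eta_{s-\tau}\|=\Or(\epsi(1+\tau))$. By Plancherel's theorem the $L^2(\D\omega)$-distance to $I[b]$ is thus $\Or(\tau^{1/2}+\epsi^{1/2}(1+\tau)^2)$, and for $\tau>1/\epsi$ this bound is trivial. Averaging over $\tau$ gives $I[L_\delta b]-I[b]=\Or(\delta^{-1/2}+\epsi^{1/2}\delta^{-2})=o(\epsi^{-1/2})$.

\section{Proofs of the propositions}\label{sec:props}

\subsection{Proof of Proposition~\ref{prop:BO}}

We drop the index $a$ and write $\equiv$ for equality modulo $\epsi\Al$. For $C\in\Al$ put $N(C)=RCP-PCR$. This operator lies in $\Al$ and preserves $\Dm$. By \eqref{scalar},
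\begin{equation}\label{homological}
[\Hm,N(C)]\equiv[\He-E_a,N(C)]=P^\perp CP+PCP^\perp .
\end{equation}
The first order operator $C_1=\epsi^{-1}[\Hm,P]=-2(\nabla_xP)\cdot\epsi\nabla_x-\epsi(\Delta_xP)$ lies in $\Al$ and is off-diagonal with respect to $P$. Since $S=-N(C_1)$, \eqref{homological} gives $[\Hm,\tilde P]=\epsi^2C_2$ with $C_2\in\Al$.

As $S$ is off-diagonal, $\tilde P^2-\tilde P=\epsi^2S^2$. Commuting this identity with $\Hm$ yields
\[
[\Hm,S^2]=C_2\tilde P+\tilde PC_2-C_2\equiv PC_2P-P^\perp C_2P^\perp .
\]
Thus $[\Hm,(2P-1)S^2]\equiv PC_2P+P^\perp C_2P^\perp$. Together with \eqref{homological}, this proves \eqref{comm} for
\[
\hat P=\tilde P-\epsi^2\big(N(C_2)+(2P-1)S^2\big).
\]
We have just seen \eqref{orth} for $a=j$. For $a=i$, use $R_iP_j=\Delta_E^{-1}P_j$ and $P_iR_j=-\Delta_E^{-1}P_i$ to get
\[
\tilde P_i\tilde P_j=[\Delta_E^{-1},P_i\Hm P_j]+\epsi^2S_iS_j .
\]
This lies in $\epsi^2\Al$ by \eqref{scalar}, because $P_i\Hm P_j=P_i[\Hm,P_j]\in\epsi\Al$.

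The difference $\Hm-\HBO=\epsi(1-2P)C_1$ has $\Hm$-bound $\Or(\epsi)$, so $\HBO$ is self-adjoint. The first equality in \eqref{BO} follows from Lemma~\ref{lem:regular}(iv) with $X=\hat P$, since $\hat P-P\in\epsi\Al$. For the second, observe that
\[
\HBO P\hat P-P\hat P\Hm=P[\Hm,\hat P]-(P\Hm P^\perp)(\hat P-P)\in\epsi^2\Al .
\]
Hence \eqref{duhamel} gives $P\hat PU(s)u=\E^{-\I s\HBO}P\hat Pu+\Or(\epsi)$ for regular $u\in\Dm$, and by density for all regular $u$. Finally, $P\hat P\equiv P$.\qed

\subsection{Proof of Proposition~\ref{prop:super}}

We move energy cutoffs by an argument of Davis and Kahan \cite{DaKa}. Let $B,B'$ be self-adjoint and uniformly bounded below, and fix $E'<E''$. Suppose that $Y\one_{E'}(B')$ is bounded with range in $D(B)$, and that $\|(BY-YB')\one_{E'}(B')\|\le\kappa$. Then
\begin{equation}\label{DK}
X:=\big(1-\one_{E''}(B)\big)Y\one_{E'}(B')\quad\text{satisfies}\quad\|X\|+\|BX\|=\Or(\kappa).
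\end{equation}
Indeed, after adding a constant we may assume $B,B',E'\ge0$, and then $E''\|X\|\le\|BX\|\le E'\|X\|+\kappa$.

The spectral theorem gives, for every vector $u$,
\begin{equation}\label{spectral}
\|(P_a^\epsi-\Pi_a)u\|\le2\|(\Pi_a^2-\Pi_a)u\|,\qquad\|P_a^\epsi u\|\le2\|\Pi_au\| .
\end{equation}
Since $\Pi_a^2-\Pi_a=\Or(\epsi)$ by \eqref{Pi}, we get $P_a^\epsi=P_a+\Or(\epsi)$.

Next let $u=\tilde P_j\eta$ and $u'=\one_{E+1}(\Hm)u$. By \eqref{comm}, and \eqref{DK} with $B=B'=\Hm$ and $Y=\tilde P_j$, we have $u-u'=\Or(\epsi^2)$ in the graph norm of $\Hm$. The first order operator $\tilde P_a$ is uniformly $\Hm$-bounded. So \eqref{Pi} and \eqref{orth} show that
\[
\Pi_au=\tilde P_au'+\Or(\epsi^2)=\tilde P_au+\Or(\epsi^2)=\delta_{aj}u+\Or(\epsi^2).
\]
Also $\Pi_j\eta=u+\Or(\epsi^2)$ by \eqref{Pi}. Hence $(\Pi_j^2-\Pi_j)\eta$ and $\Pi_iu$ are $\Or(\epsi^2)$. Now \eqref{super} follows from \eqref{spectral} and $\hat P_j\eta=u+\Or(\epsi^2)$.

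Given \eqref{initial}, define $\eta$ by $\eta\otimes\Omega=Q_0\one_{E+\frac12}(H_0)\one_E(H)\Xi$. Then $\|\eta\|\le1$ and $\eta\in\Ran\one_{E+\frac12}(\Hm)$. By \eqref{DK} with $B=H_0$, $B'=H$ and $Y=1$, we have $\psi=P_j^\epsi\eta+\Or(g)$. With \eqref{super} this is the last claim.\qed

\subsection{Proof of Proposition~\ref{prop:golden}}

For $\omega$ in a bounded set, $M$ and all its $z$-derivatives are bounded uniformly in $z$. The same is true of $\partial_\omega M$. To see this, take the polar axis along $z_m-z_{m'}$ and put $\zeta=|z_m-z_{m'}|$. Then $M_{mm'}=\int_{-1}^1\omega\E^{\I\omega\zeta u}\,\Theta(u)\,\D u$, where $\Theta$ is a quadratic matrix polynomial with bounded coefficients. Now use $\partial_\omega(\omega\E^{\I\omega\zeta u})=\partial_u(u\E^{\I\omega\zeta u})$ and move $\partial_u$ onto $\Theta$.

Mollifying $M$ in $\omega$ on a scale $\sigma$ therefore changes it by $\Or(\sigma)$. By \eqref{plancherel}, both integrals in the proposition then change by $\Or(\sigma/\epsi)$. As $\sigma$ is arbitrary, we may assume that all derivatives of $M$ are bounded on $[0,\Lambda_0]\times\R^{3l}$. Put
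\[
F(\omega,x)=\frac{\one_{[0,\Lambda_0]}(\omega)M(\omega,\alpha x)-M(\Delta_E(x),\alpha x)}{\omega-\Delta_E(x)} .
\]
For $\omega\in[0,\Lambda_0]$ this is a difference quotient of a smooth function. For all other $\omega$ we have $|\omega-\Delta_E|\ge c(1+|\omega|)$ with $c>0$. So $F$ and all its $x$-derivatives are $\Or((1+|\omega|)^{-1})$.

Since $b=P_ibP_j$, we have $[\He,Fb]=-\Delta_EFb$, and thus
\[
-\I\frac{\D}{\D s}\,\E^{\I s\omega}U(-s)Fb\,\eta_s=\E^{\I s\omega}U(-s)\Big((\omega-\Delta_E)Fb-[\epsi^2\Delta_x,Fb]\Big)\eta_s .
\]
Integrate over $[0,T]$. By \eqref{scalar} the commutator carries a factor $\epsi$, which compensates for the length of the interval. Hence $I[(\omega-\Delta_E)Fb]=\Or((1+|\omega|)^{-1})$, and this is square integrable in $\omega$. For $\omega\in[0,\Lambda_0]$, Lemma~\ref{lem:regular}(iv) lets us take $M(\omega,\alpha x)$ out of $I$ with an error $\Or(\alpha/\epsi)$. Therefore
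\[
\one_{[0,\Lambda_0]}(\omega)\,M(\omega,\alpha x)\,I[b]=I\big[M(\Delta_E,\alpha x)\,b\big]+\Or(1+\alpha/\epsi)\qquad\text{in }L^2(\R,\D\omega).
\]
The error is $o(\epsi^{-1/2})$ by \eqref{scales}. Take the scalar product with $I[b]$, whose norm is $\Or(\epsi^{-1/2})$, and apply \eqref{plancherel}.\qed

\section{Proofs of the lemmas}\label{sec:lemmas}

\subsection*{Proof of Lemma~\ref{lem:regular}}

(i) All $x$-derivatives of $\He(x)$ of positive order are uniformly bounded operators. For $x$ near $x_0$ let $\Gamma$ be the circle of radius $\gamma/2$ around $E_a(x_0)$. The claim follows by differentiating, at $x=x_0$,
\[
P_a=\frac\I{2\pi}\oint_\Gamma(\He-\zeta)^{-1}\D\zeta,\quad
E_a=\frac{\langle\varphi,\He P_a\varphi\rangle}{\langle\varphi,P_a\varphi\rangle},\quad
R_a=\frac1{2\pi\I}\oint_\Gamma\frac{(\He-\zeta)^{-1}}{\zeta-E_a}\,\D\zeta,
\]
where $\varphi=\varphi_a(x_0)$.

(ii) Write $\Hm=K+V$, where $K=-\epsi^2\Delta_x-\Delta_y+\sum_{\ell<n}|y_\ell-y_n|^{-1}$. Then $K$ commutes with translations in $x$, $K\ge-\epsi^2\Delta_x$, and $V$ is uniformly bounded for each norm $\|\cdot\|_n$. We have $\Dm=(K+1)^{-1}\Sm$, and this space is dense in $\Sm$. For $u\in\Ran\one_{E'}(\Hm)$, the identity $u=(K+1)^{-1}(\Hm+1-V)u$ gives
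\[
\|u\|_{n+1}\le C_n\big(\|\Hm u\|_n+\|u\|_n\big).
\]
As $\Hm$ is uniformly bounded on $\Ran\one_{E'}(\Hm)$, regularity follows by induction on $n$. The same identity then shows $u\in\Dm$.

(iii) $K$ generates a unitary group on each $W^{n,2}(\R^{3l};\Hi_{\rm el})$, and $V$ is a bounded perturbation there. So $U(s)$ is a strongly continuous group on each of these spaces. It thus preserves $\Sm$, and also $\Dm=\{u\in\Sm\cap D(\Hm):\Hm u\in\Sm\}$. For $|\nu|=n\ge1$ we have $\|[V,(\epsi\partial_x)^\nu]u\|\le C\epsi\|u\|_{n-1}$. Applying \eqref{duhamel} to $(\epsi\partial_x)^\nu U(s)u$ yields
\[
\|U(s)u\|_n\le\|u\|_n+C\epsi|s|\sup_{|s'|\le|s|}\|U(s')u\|_{n-1},
\]
first for $u\in\Dm$ and then by density on $\Sm$. Induction on $n$ finishes the proof.

(iv) For $u\in\Dm$, apply \eqref{duhamel} to $XU(s)u$ and use (iii). This gives $\|[U(s),X]u\|\le C\kappa|s|\,\|u\|_n$ for some $n$, and the bound extends to $\Sm$ by density.\qed

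\subsection*{Proof of Lemma~\ref{lem:dipole}}

We first show, by an Agmon estimate \cite{Ag}, that the electrons stay near the nuclei. Let $\Sigma(x)$ be the bottom of the spectrum of the electronic Hamiltonian with $r-1$ electrons. By the HVZ theorem \cite[Section~XIII.5]{RS}, $[\Sigma(x),\infty)$ belongs to the spectrum of $\He(x)$. Hence $E_a\le\Sigma-\gamma$.

Let $d(z)=\min_m|z-x_m|$. Choose $d_0$, independent of $x$, such that $v_x\ge-\gamma/2$ wherever $d\ge d_0$. Put $f=\min\{(d(y_1)-d_0)_+,n\}$. The function $f\varphi_a$ is antisymmetric in $y_2,\dots,y_r$. Dropping the repulsion between the first electron and the others, we get in the sense of forms
\[
\|p_1f\varphi_a\|^2+\tfrac\gamma2\|f\varphi_a\|^2\le\langle f\varphi_a,(\He-E_a)f\varphi_a\rangle=\||\nabla f|\varphi_a\|^2\le1 .
\]
Let $n\to\infty$. By symmetry, $d(y_\ell)\varphi_a$ and $d(y_\ell)p_\ell\varphi_a$ are bounded in $L^2$ for every $\ell$, uniformly in $x$. In particular $y_\ell\varphi_a\in L^2$ for each $x$. The formula for $\langle\varphi_i,J(0)\varphi_j\rangle$ is now the matrix element of the identity $[\He,y_\ell]=-2\I p_\ell$, summed over $\ell$.

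With $\langle z\rangle=(1+|z|^2)^{1/2}$ define
\[
\chi_m(z)=\frac{\langle z-x_m\rangle^{-2}}{\sum_{m'}\langle z-x_{m'}\rangle^{-2}},\qquad B_m(x)=\sum_\ell\chi_m(y_\ell)\,p_\ell\,P_j(x).
\]
All $x$-derivatives of $\chi_m$ are bounded, so $B_m\in C_{\rm b}^\infty$ by Lemma~\ref{lem:regular}(i). Moreover $\sum_m\chi_m=1$ and $\chi_m(z)\le\langle d(z)\rangle/\langle z-x_m\rangle$. Hence
\[
\Big|\E^{-\I q\cdot z}-\sum_m\chi_m(z)\E^{-\I q\cdot x_m}\Big|\le|q|\sum_m\chi_m(z)|z-x_m|\le l\,|q|\,\langle d(z)\rangle ,
\]
and the bound on $d(y_\ell)p_\ell\varphi_j$ completes the proof.\qed

\subsection*{Proof of Lemma~\ref{lem:modulus}}

A slowly modulated energy density is almost conserved, so the gap forces $\varphi_i$ and $\varphi_j$ to be almost eigenvectors of it. This is in the spirit of the twist argument of \cite{LSM}.

Fix $x$, put $w_{\ell n}=|y_\ell-y_n|^{-1}$ and $f_\ell=\E^{-\I q\cdot y_\ell}$, and write $\He=\sum_\ell h_\ell$ with
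\[
h_\ell=p_\ell^2+v_x(y_\ell)+\tfrac12\sum_{n\ne\ell}w_{\ell n}+\tfrac1rV_{\rm nn}.
\]
Let either $c_n=h_n$ for all $n$, or $c_n=e\cdot p_n$ for all $n$. For $\sigma\in\{0,\pm1\}$ set
\[
h(\sigma)=\sum_\ell f_\ell^\sigma h_\ell,\qquad c(\sigma)=\sum_nf_n^\sigma c_n .
\]
By Hardy's inequality these operators are uniformly bounded from $W^{2,2}$ to $L^2$ and from $L^2$ to $W^{-2,2}$. In the same norms $[c_n,f_\ell^\sigma]=\Or(|q|)$. For $\ell\neq n$ we have, on test functions,
\[
[h_\ell,e\cdot p_n]=\tfrac\I2\,e\cdot\nabla_{y_n}w_{\ell n},\qquad
[h_\ell,h_n]=\tfrac12[p_\ell^2-p_n^2,w_{\ell n}]=-\I(\nabla_{y_\ell}w_{\ell n})\cdot(p_\ell+p_n).
\]
Write $\approx$ for equality up to $\Or(|q|)$ in $\Li(W^{2,2},W^{-2,2})$. Since $|f_\ell^\sigma-f_n^\sigma|\,|\nabla_{y_\ell}w_{\ell n}|\le|q|\,w_{\ell n}$, Hardy's inequality gives $(f_\ell^\sigma-f_n^\sigma)[h_\ell,c_n]\approx0$. Therefore, if $\sigma,\tau,\sigma+\tau\in\{0,\pm1\}$,
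\begin{equation}\label{local}
[h(\sigma),c(\tau)]\approx\sum_{\ell,n}f_\ell^\sigma f_n^\tau[h_\ell,c_n]\approx\sum_{\ell,n}f_n^{\sigma+\tau}[h_\ell,c_n]\approx[\He,c(\sigma+\tau)].
\end{equation}

First take $c_n=h_n$ and $\tau=0$. Then \eqref{local} reads $[h(\sigma),\He]\approx[\He,h(\sigma)]$, so $[\He,h(\sigma)]\approx0$. Thus the antisymmetric distribution $(\He-E_a)h(\sigma)\varphi_a$ is $\Or(|q|)$ in $W^{-2,2}$. By Lemma~\ref{lem:regular}(i) and duality, $R_a$ is uniformly bounded from the antisymmetric part of $W^{-2,2}$ to $L^2$. Hence
\[
h(\sigma)\varphi_a=\mu_a(\sigma)\varphi_a+\Or(|q|)\quad\text{in }L^2,\qquad\mu_a(\sigma)=\langle\varphi_a,h(\sigma)\varphi_a\rangle .
\]
Since $h(\sigma)^*=h(-\sigma)+\Or(|q|)$ from $W^{2,2}$ to $L^2$, we also have $\mu_a(-\sigma)=\overline{\mu_a(\sigma)}+\Or(|q|)$ and $h(\sigma)^*\varphi_a=\overline{\mu_a(\sigma)}\,\varphi_a+\Or(|q|)$.

Now take $c_n=e\cdot p_n$. Put $\mu=(\mu_j(1)-\mu_i(1))/\Delta_E$ and $J_\tau=\langle\varphi_i,e\cdot J(\tau q)\varphi_j\rangle$, which is $\Or(1)$. For $(\sigma,\tau)=(1,0)$ and $(-1,1)$, the matrix elements of \eqref{local} between $\varphi_i$ and $\varphi_j$ give
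\[
\mu J_0=J_1+\Or(|q|),\qquad\overline\mu J_1=J_0+\Or(|q|).
\]
Consequently $|J_1|^2=\overline{J_1}\,\mu J_0+\Or(|q|)=|J_0|^2+\Or(|q|)$.\qed

\end{document}
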